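# Continuity and extension of flag-continuous valuations on polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hinderer, Hug and Weil proved that strongly flag-continuous valuations on polytopes extend continuously to convex bodies. For every flag-continuous valuation, we determine exactly the convex bodies at which it has a limit. It follows that their sufficient condition is also necessary, in every dimension and degree. It also follows that every flag-continuous valuation is continuous on polytopes in the Hausdorff metric. Hence, in every dimension $d\ge3$, there are continuous translation invariant valuations on polytopes with no continuous extension to convex bodies. This settles a problem stated by Hinderer, Hug and Weil. We also answer a question of Knoerr by showing that Alesker's finiteness theorem fails for continuous valuations on polytopes.

## 1. Introduction

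Let $d\ge3$ and $1\le j\le d-1$. Let $\mathcal K$ be the space of nonempty compact convex subsets of $\mathbb R^d$ with the Hausdorff metric $d_H$, and let $\mathcal P\subset\mathcal K$ be the subspace of polytopes. Write $S=S^{d-1}$, and write $G(W,j)$ for the Grassmannian of $j$-dimensional subspaces of $W$, with $G(d,j)=G(\mathbb R^d,j)$. Put
$$\mathrm{Fl}_j=\{(u,E)\in S\times G(d,j):E\perp u\}.$$
For a real function $f\in C(\mathrm{Fl}_j)$ and $P\in\mathcal P$, define
$$\varphi_f(P)=\sum_{\dim F=j}V_j(F)\int_{n(P,F)}f(u,E_F)\,d\mathcal H^{d-j-1}(u)=:\int f\,d\tau_j(P,\cdot).\tag{1}$$
The sum is over the $j$-faces $F$ of $P$. Here $E_F$ is the linear subspace parallel to $F$, and $n(P,F)=N(P,F)\cap S$, where $N(P,F)$ is the normal cone.

By McMullen [M], $\varphi_f$ is a translation invariant valuation that is continuous under parallel displacements of facets. These are the *flag-continuous* valuations of [HHW], where $E^\perp$ is used in place of $E$. With $\omega_k=\mathcal H^{k-1}(S^{k-1})$ we have $\varphi_1=\omega_{d-j}V_j$, so every $\varphi_f$ is locally bounded.

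Let $\xi_E\in\Lambda^j\mathbb R^d$ be a unit simple $j$-vector representing $E$. A valuation is *strongly flag-continuous* if it equals $\varphi_{Tg}$ for some $g\in C(\mathrm{Fl}_j)$, where
$$(Tg)(u,E)=\int_{G(u^\perp,j)}\langle\xi_E,\xi_{E'}\rangle^2g(u,E')\,dE'$$
and $dE'$ is the invariant probability measure.

We call a function on a subset of $G(d,j)$ *quadratic* if it is the restriction of $E\mapsto\langle B\xi_E,\xi_E\rangle$ for some symmetric operator $B$ on $\Lambda^j\mathbb R^d$. On a set with at most one element, every function is quadratic.

### Previous results

For $j=d-1$, every $\varphi_f$ extends continuously to $\mathcal K$. For $1\le j\le d-2$ the following is known.

* Hinderer, Hug and Weil [HHW, Theorem 4.1] proved that strongly flag-continuous valuations extend. They and Alesker [A2] showed that some $\varphi_f$ do not. Hug and Schneider [HS] proved related results for local tensor valuations.
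* Alesker [A2] characterized extendability for $d=3$, $j=1$ and smooth $f$ even in $u$. For such $f$ and $2\le j\le d-2$, he gave a necessary condition.
* Wannerer [Wa] settled the case where $f$ does not depend on $u$. Then $\varphi_f$ extends if and only if $f$ is quadratic on $G(d,j)$.

The introduction of [HHW] also asks whether a valuation that is Hausdorff continuous on $\mathcal P$ must extend continuously to $\mathcal K$, noting that "neither a positive result nor a counterexample is known". Knoerr [K] raised this problem again in August 2026. He proved that measurable, translation and $SO(d)$-invariant valuations on $\mathcal P$ are linear combinations of intrinsic volumes. He asked whether Alesker's finite-dimensionality theorem [A1], for compact groups transitive on $S$, holds for continuous or locally bounded valuations on $\mathcal P$.

### New results

Say that $\varphi_f$ *has a limit at* $K\in\mathcal K$ if $\varphi_f(P_n)$ converges for every sequence of polytopes $P_n\to K$. The limit is then independent of the sequence. At a polytope, this means continuity.

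Let $p_K$ be the nearest point map onto $K$. For $z\notin K$ put $u_K(z)=(z-p_K(z))/|z-p_K(z)|$. The derivative $A_K(z)=Dp_K(z)$ exists for almost every $z$. Define
$$\Sigma_K(z)=\{E\in G(d,j):\ \ker(I-A_K(z))\subset E\subset\operatorname{im}A_K(z)\}.$$
For almost every $z\notin K$, this is a possibly empty subset of $G(u_K(z)^\perp,j)$. Informally, its elements are the tangent $j$-planes that contain all directions of zero curvature and are orthogonal to all directions of infinite curvature.

**Theorem 1.** *Let $f\in C(\mathrm{Fl}_j)$ and $K\in\mathcal K$. Then $\varphi_f$ has a limit at $K$ if and only if $f(u_K(z),\cdot)$ is quadratic on $\Sigma_K(z)$ for Lebesgue almost every $z\in\mathbb R^d\setminus K$.*

Call a convex body *smooth* if it has a $C^\infty$ boundary with positive Gauss curvature.

**Theorem 2.** *For every $f\in C(\mathrm{Fl}_j)$, the valuation $\varphi_f$ is continuous on $\mathcal P$ in the Hausdorff metric. Moreover, the following are equivalent.*

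1. *$\varphi_f$ extends continuously to $\mathcal K$.*
2. *$\varphi_f$ has a limit at one smooth body, for example the unit ball.*
3. *$f(u,\cdot)$ is quadratic on $G(u^\perp,j)$ for every $u\in S$.*
4. *$f=Tg$ for some $g\in C(\mathrm{Fl}_j)$.*

*In particular, a flag-continuous valuation extends continuously if and only if it is strongly flag-continuous.*

We write $\Pi_E$ for the orthogonal projection onto $E$.

**Corollary 3.** *Let $1\le j\le d-2$ and $f(u,E)=|\Pi_Ee_1|^4$. Then $\varphi_f$ is a nonnegative, locally bounded, translation invariant, Hausdorff continuous valuation on $\mathcal P$ with no continuous extension to $\mathcal K$.*

That this example does not extend also follows from [Wa]. The new point is its continuity, for which only Section 2 is needed.

**Corollary 4.** *Let $\Gamma\subset O(d)$ be a compact subgroup that does not contain $SO(d)$. Then the space of continuous, locally bounded, translation and $\Gamma$-invariant valuations on $\mathcal P$ is infinite-dimensional.*

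Together with Knoerr's theorem, this shows that the space is finite-dimensional exactly when $\Gamma\supset SO(d)$.

**Corollary 5.** *The flag measures $\tau_j(P,\cdot)$ have a weak limit as $P\to K$ if and only if $\Sigma_K(z)$ has at most one element for almost every $z\notin K$.*

For $j=1$ we also compute the upper and lower limits of $\varphi_f$ at every convex body (Theorem 14). We do not treat valuations without a representation (1).

The sufficiency proof uses Young measures and the weak continuity of Jacobians, which are standard in the calculus of variations. The necessity proof glues pieces of zonotopes together. These pieces generalize the orthogonal grids on a paraboloid used in [HS, HHW].

**Notation.** The operator $x\mapsto\langle a,x\rangle a$ is denoted by $a\otimes a$. For vectors $a_1,\dots,a_N$ and $\alpha\subset\{1,\dots,N\}$, put $a_\alpha=\bigwedge_{l\in\alpha}a_l$. We set $a_\emptyset=\xi_{\{0\}}=1$. The subspace represented by a simple multivector $\xi\ne0$ is $[\xi]$. Operators carry the Hilbert–Schmidt norm. Standard facts about convex bodies can be found in [S].

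## 2. Sufficiency in Theorem 1

The map $p_K$ is $1$-Lipschitz, and it is the gradient of the convex function $z\mapsto\max_{x\in K}(\langle x,z\rangle-|x|^2/2)$. Thus, almost everywhere, $A_K$ is symmetric and $0\le A_K\le I$. Since $p_K$ is constant on normal rays, $A_Ku_K=0$ almost everywhere outside $K$. If $K_n\to K$, then $p_{K_n}\to p_K$ locally uniformly [S, §1.8], and hence $A_{K_n}\to A_K$ weak* in $L^\infty$.

Fix a weight $w\in C_c((0,\infty))$ with
$$w\ge0,\qquad\int_0^\infty w(t)t^{d-j-1}dt=1.\tag{2}$$
Put $w_K(z)=w(\operatorname{dist}(z,K))$. Expressions containing the factor $w_K$ are taken to be zero on $K$.

For a polytope $P$, the sets $\operatorname{relint}F+N(P,F)$ partition $\mathbb R^d$. On the interior of such a set, $A_P=\Pi_{E_F}$. Polar coordinates in $N(P,F)$ therefore give
$$\varphi_f(P)=\int_{\{\operatorname{rank}A_P=j\}}w_P(z)\,f(u_P(z),\operatorname{im}A_P(z))\,dz.\tag{3}$$

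Let $0\le A\le I$ be symmetric, with orthonormal eigenvectors $b_i$ and eigenvalues $\lambda_i$. Define a positive semidefinite operator on $\Lambda^j\mathbb R^d$ by
$$M(A)=\sum_{|\alpha|=j}\ \prod_{i\in\alpha}\lambda_i\prod_{i\notin\alpha}(1-\lambda_i)\ b_\alpha\otimes b_\alpha .$$
Checking on the basis $(b_\alpha)$ shows that
$$\langle M(A)\xi,\eta\rangle\,e_1\wedge\dots\wedge e_d=(\Lambda^jA)\xi\wedge\bigl(\Lambda^{d-j}(I-A)\bigr)(*\eta),\tag{4}$$
where $*$ is the Hodge star. In particular, $M(A)$ does not depend on the eigenbasis.

**Lemma 6.**

(a) *$M(\Pi_E)=\xi_E\otimes\xi_E$ if $\dim E=j$, and $M(\Pi_E)=0$ otherwise.*

(b) *If $\xi_E\in\operatorname{im}M(A)$, then $\ker(I-A)\subset E\subset\operatorname{im}A$.*

(c) *If $K_n\to K$, then $M(A_{K_n})\to M(A_K)$ in the weak-star topology of $L^\infty$.*

*Proof.* Part (a) is immediate.

The image of $M(A)$ is spanned by the $b_\alpha$ with $\{i:\lambda_i=1\}\subset\alpha\subset\{i:\lambda_i>0\}$. Let $\xi_E$ lie in this image. If $\lambda_i=1$, then $b_i\wedge\xi_E=0$, so $b_i\in E$. If $\lambda_i=0$, the contraction of $\xi_E$ with $b_i$ vanishes, so $b_i\perp E$. This proves (b).

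By (4) and the symmetry of $A_K$, the entry $\langle M(A_K)e_\alpha,e_\beta\rangle$ is, up to a fixed sign, the Jacobian determinant of
$$z\mapsto\Bigl((p_K(z)_i)_{i\in\alpha},\ (z_k-p_K(z)_k)_{k\notin\beta}\Bigr).$$
If uniformly Lipschitz maps $\mathbb R^d\to\mathbb R^d$ converge locally uniformly, their Jacobian determinants converge weak* to that of the limit [D, Chapter 8]. This proves (c). ∎

**Proposition 7.** *Let $P_n\to K$, with $P_n\in\mathcal P$. There are a subsequence and a measurable family of finite measures $\mu_z$ on $G(d,j)$ with the following properties. For almost every $z\in\operatorname{supp}w_K$, the measure $\mu_z$ is concentrated on $\Sigma_K(z)$ and*
$$\int\xi_E\otimes\xi_E\,d\mu_z(E)=M(A_K(z)).\tag{5}$$
*Along the subsequence,*
$$\varphi_f(P_n)\to\int w_K(z)\int f(u_K(z),E)\,d\mu_z(E)\,dz.\tag{6}$$

*Proof.* Let $\mathcal D$ be a closed ball containing the supports of $w_K$ and of all $w_{P_n}$. Let $\mu_n$ be the image of Lebesgue measure on $\mathcal D\cap\{\operatorname{rank}A_{P_n}=j\}$ under $z\mapsto(z,\operatorname{im}A_{P_n}(z))$.

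A subsequence converges weakly to a measure $\mu$ on $\mathcal D\times G(d,j)$. The first marginal of $\mu$ is dominated by Lebesgue measure, so $\mu$ disintegrates as $d\mu_z(E)\,dz$. By Lemma 6(a),
$$\int\chi(z)\,\xi_E\otimes\xi_E\,d\mu_n=\int_{\mathcal D}\chi\,M(A_{P_n})\,dz\qquad(\chi\in C(\mathcal D)).$$
Lemma 6(c) now gives (5).

If $\eta\in\ker M(A_K(z))$, then (5) gives $\int\langle\xi_E,\eta\rangle^2d\mu_z=0$. Hence $\xi_E\in\operatorname{im}M(A_K(z))$ for $\mu_z$-almost every $E$. By Lemma 6(b), $\mu_z$ is concentrated on $\Sigma_K(z)$.

Extend $f$ continuously to $S\times G(d,j)$. Since $w$ vanishes near $0$, the continuous functions $w_{P_n}(z)f(u_{P_n}(z),E)$ converge uniformly to $w_K(z)f(u_K(z),E)$. So (6) follows from (3). ∎

*Proof of sufficiency in Theorem 1.* Suppose that $f(u_K(z),E)=\langle B_z\xi_E,\xi_E\rangle$ on $\Sigma_K(z)$. By (5), the inner integral in (6) equals $\operatorname{tr}(B_zM(A_K(z)))$, whatever subsequence was chosen. Thus every subsequence of $\varphi_f(P_n)$ has a further subsequence converging to one and the same number. ∎

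If $K$ is a polytope, then $A_K(z)$ is almost everywhere a projection, so $\Sigma_K(z)$ has at most one element. **Hence every $\varphi_f$ is continuous on $\mathcal P$.** This is the first assertion of Theorem 2.

## 3. A lower bound at smooth bodies

Define
$$\overline\varphi_f(K)=\inf_{\varepsilon>0}\ \sup\{\varphi_f(P):P\in\mathcal P,\ d_H(P,K)<\varepsilon\}.$$
This function is finite and upper semicontinuous on $\mathcal K$. The valuation $\varphi_f$ has a limit at $K$ exactly when $\overline\varphi_f(K)+\overline\varphi_{-f}(K)=0$.

For simple $\xi\in\Lambda^j(u^\perp)$, put $\tilde f(u,\xi)=|\xi|^2f(u,[\xi])$, with $\tilde f(u,0)=0$. This is a continuous function.

A *frame* for a positive semidefinite operator $Q$ is a finite family $a=(a_l)$ with $\sum a_l\otimes a_l=Q$. Its vectors lie in $\operatorname{im}Q$, and the Cauchy–Binet formula gives
$$\sum_{|\alpha|=k}|a_\alpha|^2=\operatorname{tr}\Lambda^kQ.\tag{7}$$
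Up to adding zero vectors, the frames for $Q$ are exactly the families $(Q^{1/2}c_l)$, where $c$ is a frame for $I$. Indeed, given $a$, choose $c_l\in\operatorname{im}Q$ with $Q^{1/2}c_l=a_l$, and append an orthonormal basis of $\ker Q$.

For $Q\ge0$ with $Qu=0$, set
$$\zeta_f(u,Q)=\sup\Bigl\{\sum_{|\alpha|=j}\tilde f(u,a_\alpha):a\text{ is a frame for }Q\Bigr\}.$$
This is positively homogeneous of degree $j$ in $Q$. It is also continuous in $(u,Q)$. To see this, write the sum for $a_l=Q^{1/2}c_l$ as
$$\sum_{c_\alpha\neq0}|c_\alpha|^2\,\tilde f\bigl(u,(\Lambda^jQ^{1/2})(c_\alpha/|c_\alpha|)\bigr).$$
Since $\sum|c_\alpha|^2=\binom dj$, these functions of $(u,Q)$ are equicontinuous on bounded sets.

**Proposition 8.** *Let $K$ be smooth, with support function $h$, and let $Q(u)=D^2h(u)$. Then*
$$\overline\varphi_f(K)\ge\int_S\zeta_f(u,Q(u))\,du.$$

Recall that $Q(u)u=0$, that $Q(u)$ is positive definite on $u^\perp$, and that $\omega_{d-j}V_j(K)=\int_S\operatorname{tr}\Lambda^jQ(u)\,du$. By (7), adding a constant to $f$ changes both sides of the proposition by the same amount. So **we assume $f\ge0$ for the rest of this section**. Write $\zeta(u)=\zeta_f(u,Q(u))$.

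For a Borel set $U\subset S$, let $\varphi_f(P;U)$ be (1) with the integrals restricted to $U$. This number depends only on the faces $F(P,u)=\partial h_P(u)$ for $u\in U$. In particular, it depends only on $h_P$ near $U$.

For a zonotope $Z=x_0+\sum_i[-v_i/2,v_i/2]$ and $g\in C(\mathrm{Fl}_j)$, we have
$$\varphi_g(Z)=\sum_{|\alpha|=j,\ v_\alpha\ne0}|v_\alpha|\int_{S\cap[v_\alpha]^\perp}g(u,[v_\alpha])\,d\mathcal H^{d-j-1}(u).\tag{8}$$
Indeed, each $j$-face is parallel to some $E=[v_\alpha]$. For almost every $u\in S\cap E^\perp$, the face $F(Z,u)$ is a translate of the sum of the segments lying in $E$. Its volume is $\sum_{[v_\beta]=E}|v_\beta|$.

For $u_0\in S$, let $C(u_0,r)$ be the closed cap $\{(u_0+x)/|u_0+x|:x\perp u_0,\ |x|\le r\}$.

**Lemma 9.** *Fix $u_0\in S$ and $0<\varepsilon<1$. For every sufficiently small $r>0$, with $C=C(u_0,r)$ and $C'=C(u_0,(1-\varepsilon)r)$, there is a zonotope $Z$ such that*

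(a) *$h_Z<h+\varepsilon$ on $C$, $\ h_Z<h$ on $\partial C$, and $h_Z>h$ on $C'$;*

(b) *$\varphi_f(Z;C')\ge\int_{C'}(\zeta-\varepsilon)\,du$.*

*Proof.* By continuity of $\zeta_f$, there are $\delta>0$ and a frame $a_1,\dots,a_N$ for $Q(u_0)-2\delta\Pi_{u_0^\perp}\geq 0$ such that
$$\sum_{|\alpha|=j}\tilde f(u_0,a_\alpha)>\zeta(u_0)-\varepsilon.\tag{9}$$
Put $y_0=\nabla h(u_0)$. For $x\perp u_0$ define
$$q_r(x)=\langle y_0,u_0+x\rangle+\tfrac12\sum_l\langle a_l,x\rangle^2+\delta(1-\varepsilon)r^2 .$$
Taylor's formula gives, uniformly for $|x|\le r$,
$$q_r(x)-h(u_0+x)=\delta\bigl((1-\varepsilon)r^2-|x|^2\bigr)+o(r^2).$$
For small $r$, this difference is less than $\varepsilon$ on $|x|\le r$, negative on $|x|=r$, and positive on $|x|\le(1-\varepsilon)r$. We also require $r|a_l|\le1$ for all $l$.

Let $Z_n$ be the zonotope with centre $y_0+(\delta(1-\varepsilon)r^2-N/2)u_0$ and generating vectors
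$$\tfrac1n\bigl(a_l-\tfrac inu_0\bigr),\qquad1\le l\le N,\quad-n\le i<n.$$
Since $\frac12\int_{-1}^1|s-\sigma|\,d\sigma=\frac12(s^2+1)$ for $|s|\le1$, we have $h_{Z_n}(u_0+x)\to q_r(x)$ uniformly on $|x|\le r$. So $Z_n$ satisfies (a) for large $n$.

We turn to (b). For $|\alpha|=j$ with $a_\alpha\ne0$, and for $\sigma\in\mathbb R^\alpha$, put
$$v_\alpha(\sigma)=\bigwedge_{l\in\alpha}(a_l-\sigma_lu_0)\ne0.$$
Let $\chi\in C(S)$ satisfy $0\le\chi\le\mathbf 1_{C'}$, and define the continuous function
$$J_\alpha(\sigma)=|v_\alpha(\sigma)|\int_{S\cap[v_\alpha(\sigma)]^\perp}\chi(u)f(u,[v_\alpha(\sigma)])\,d\mathcal H^{d-j-1}(u).$$
Apply (8) to $g=\chi f\ge0$. Keep only the terms that use one generator for each $l$ in some such set $\alpha$. These terms form Riemann sums, so
$$\liminf_n\varphi_f(Z_n;C')\ge\sum_{a_\alpha\ne0}\int_{[-1,1]^\alpha}J_\alpha(\sigma)\,d\sigma.\tag{10}$$

On the open hemisphere centred at $u_0$, let $s_l(u)=\langle a_l,u\rangle/\langle u_0,u\rangle$. Its spherical gradient is $(a_l-s_l(u)u_0)/\langle u_0,u\rangle$. Hence the map $s^\alpha=(s_l)_{l\in\alpha}$ has coarea factor $\langle u_0,u\rangle^{-j}|v_\alpha(s^\alpha(u))|$. Its level set at $\sigma$ is the intersection of the hemisphere with $[v_\alpha(\sigma)]^\perp$, and it maps $C$ into $[-1,1]^\alpha$. By the coarea formula, the right side of (10) equals $\int\chi\rho\,du$, where
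$$\rho(u)=\langle u_0,u\rangle^{-j}\sum_{a_\alpha\ne0}\tilde f\bigl(u,v_\alpha(s^\alpha(u))\bigr).$$

The function $\rho$ is continuous and independent of $r$, and $\rho(u_0)>\zeta(u_0)-\varepsilon$ by (9). So $\rho>\zeta-\varepsilon$ on $C$ for small $r$. We can then choose $\chi$ with $\int\chi\rho\,du>\int_{C'}(\zeta-\varepsilon)\,du$. Thus $Z_n$ satisfies (b) for large $n$. ∎

*Proof of Proposition 8.* Fix $0<\varepsilon<1$. By Vitali's covering theorem, there are finitely many disjoint caps $C_i$ as in Lemma 9 that cover $S$ up to measure $\varepsilon$. Let $C_i'$ and $Z_i$ be the corresponding smaller caps and zonotopes.

Choose a polytope $P_0$ so close to $K$ that $d_H(P_0,K)<\varepsilon$ and, for all $i$,
$$h_{Z_i}<h_{P_0}\text{ on }\partial C_i,\qquad h_{Z_i}>h_{P_0}\text{ on }C_i'.$$
Define $H=\max(h_{P_0},h_{Z_i})$ on the cone over $C_i$, and $H=h_{P_0}$ elsewhere.

Near every nonzero boundary point of these cones, $H=h_{P_0}$. So $H$ is continuous, positively homogeneous, and locally convex away from $0$. It is therefore convex on every segment avoiding $0$, and by continuity on every segment. Thus $H=h_P$ for some $P\in\mathcal K$.

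Outside finitely many hyperplanes, $H$ is locally linear, and its gradient is a vertex of $P_0$ or of some $Z_i$. The gradients that occur belong to $P$, and the support function of their convex hull agrees with $H$ on a dense set. Hence $P$ is a polytope.

We have $d_H(P,K)<\varepsilon$, and $h_P=h_{Z_i}$ near $C_i'$. Since $f\ge0$,
$$\varphi_f(P)\ge\sum_i\varphi_f(Z_i;C_i')\ge\int_{\bigcup C_i'}(\zeta-\varepsilon)\,du.$$
In the coordinate $x$, spherical measure has the radially decreasing density $(1+|x|^2)^{-d/2}$. So the measure of $C_i'$ is at least $(1-\varepsilon)^{d-1}$ times that of $C_i$. As $\zeta$ is bounded, the last integral tends to $\int_S\zeta\,du$ as $\varepsilon\to0$. ∎

## 4. A lower bound at arbitrary bodies

Let $0\le A\le I$ be symmetric with $Au=0$, and let $b_i,\lambda_i$ be its eigenvectors and eigenvalues. Put
$$V=\ker(I-A),\qquad m=\dim V,\qquad\kappa=\prod_{\lambda_i<1}(1-\lambda_i)>0,\qquad R=\sum_{\lambda_i<1}\frac{\lambda_i}{1-\lambda_i}\,b_i\otimes b_i.$$
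Define
$$Y_f(u,A)=\kappa\,\sup\Bigl\{\sum_{|\alpha|=j-m}\tilde f(u,\xi_V\wedge a_\alpha):a\text{ is a frame for }R\Bigr\},\tag{11}$$
where the sum is zero if $m>j$.

By (7), $|Y_f|\le\|f\|_\infty\,\kappa\det(I+R)=\|f\|_\infty$. On each of the Borel sets where $m$ is constant, $V$, $\kappa$ and $R$ depend continuously on $A$. Writing $a_l=R^{1/2}c_l$ shows that $Y_f$ is a supremum of continuous functions there. So $Y_f$ is Borel measurable.

**Lemma 10.** *Suppose $(u_n,A_n)\to(u,A)$, where $A_nu_n=0$ and all eigenvalues of $A_n$ lie in $[0,1)$. Then $\liminf Y_f(u_n,A_n)\ge Y_f(u,A)$.*

*Proof.* Pass to a subsequence that attains the lower limit and along which the eigenvalues $\lambda_{n,i}$ and orthonormal eigenvectors $b_{n,i}$ converge. Number them so that $\lambda_{n,i}\to1$ exactly for $i\le m$. Then
$$R_n':=\sum_{i>m}\frac{\lambda_{n,i}}{1-\lambda_{n,i}}b_{n,i}\otimes b_{n,i}\to R,\qquad\kappa_n':=\prod_{i>m}(1-\lambda_{n,i})\to\kappa.$$
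Let $c$ be a frame for $I$. Put $a_l=R^{1/2}c_l$ and $a_{n,l}=(R_n')^{1/2}c_l$, so that $a_{n,l}\to a_l$. The $a_{n,l}$, together with the vectors $\sqrt{\lambda_{n,i}/(1-\lambda_{n,i})}\,b_{n,i}$ for $i\le m$, form a frame for $A_n(I-A_n)^{-1}$. Hence, for large $n$,
$$Y_f(u_n,A_n)\ge\kappa_n'\sum_{\beta\subset\{1,\dots,m\}}\ \prod_{i\in\beta}\lambda_{n,i}\prod_{i\le m,\ i\notin\beta}(1-\lambda_{n,i})\sum_{|\alpha|=j-|\beta|}\tilde f(u_n,b_{n,\beta}\wedge a_{n,\alpha}).$$
All terms with $\beta\ne\{1,\dots,m\}$ tend to zero. The remaining term tends to $\kappa\sum_{|\alpha|=j-m}\tilde f(u,\xi_V\wedge a_\alpha)$. Take the supremum over $c$. ∎

**Lemma 11.** *For every $K\in\mathcal K$ there are smooth bodies $K_n\to K$ with $A_{K_n}\to A_K$ almost everywhere.*

*Proof.* It suffices to obtain convergence in $L^2_{\rm loc}(\mathbb R^d)$ and then pass to a subsequence. Assume $0\in K$, and let $B^d$ be the unit ball.

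Where $\operatorname{dist}(z,K)>\varepsilon$, we have $p_{K+\varepsilon B^d}=p_K+\varepsilon u_K$, and $u_K$ is locally Lipschitz. On $\operatorname{int}K$, both projections are the identity. So $A_{K+\varepsilon B^d}\to A_K$ almost everywhere and boundedly as $\varepsilon\to0$. By a diagonal argument, it is enough to approximate $L=K+\varepsilon B^d$ for fixed $\varepsilon>0$.

The unique outer unit normal at $x\in\partial L$ is $u_K(x)$. The gauge function $g$ of $L$ therefore has gradient
$$\nabla g(y)=\frac{u_K(x)}{\langle x,u_K(x)\rangle},\qquad x=\frac y{g(y)},$$
which is locally Lipschitz on $\mathbb R^d\setminus\{0\}$. Let $(\eta_n)$ be a smooth nonnegative approximate identity on $SO(d)$, and set
$$g_n(y)=\frac{|y|}n+\int_{SO(d)}g(\vartheta y)\eta_n(\vartheta)\,d\vartheta,\qquad L_n=\{g_n\le1\}.$$
The function $g_n$ is sublinear and smooth away from $0$, and $D^2g_n(y)$ has kernel $\mathbb Ry$. So $L_n$ is a smooth body.

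On $S$, the functions $g_n$ and $\nabla g_n$ converge uniformly to $g$ and $\nabla g$. In particular $L_n\to L$. The Hessians $D^2g_n$ are uniformly bounded on $S$ and converge to $D^2g$ in $L^1(S)$. After passing to a subsequence, they converge almost everywhere.

On $S\times(0,\infty)$ define
$$X(\theta,t)=\frac\theta{g(\theta)},\qquad\Psi(\theta,t)=\frac\theta{g(\theta)}+t\,\frac{\nabla g(\theta)}{|\nabla g(\theta)|}.$$
The map $\Psi$ is a locally bi-Lipschitz bijection onto $\mathbb R^d\setminus L$, with inverse $z\mapsto(p_L(z)/|p_L(z)|,\operatorname{dist}(z,L))$. Since $p_L\circ\Psi=X$, we have
$$A_L\circ\Psi=DX\,(D\Psi)^{-1}\quad\text{almost everywhere}.$$
The same holds for the maps $X_n,\Psi_n$ built from $g_n$. Hence $A_{L_n}\circ\Psi_n\to A_L\circ\Psi$ and $\det D\Psi_n\to\det D\Psi$ almost everywhere, with uniform bounds when $t$ is bounded.

For $0\le\chi\in C_c(\mathbb R^d\setminus L)$, a change of variables and dominated convergence now give
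$$\int\chi|A_{L_n}|^2dz\to\int\chi|A_L|^2dz.$$
Together with the weak* convergence $A_{L_n}\to A_L$, this gives $\int\chi|A_{L_n}-A_L|^2dz\to0$. On each compact subset of $\operatorname{int}L$, eventually $A_{L_n}=A_L=I$. Since $\partial L$ is a null set and the operators are uniformly bounded, $A_{L_n}\to A_L$ in $L^2_{\rm loc}(\mathbb R^d)$. ∎

**Proposition 12.** *For every $K\in\mathcal K$ and $f\in C(\mathrm{Fl}_j)$,*
$$\overline\varphi_f(K)\ge\int w_K\,Y_f(u_K,A_K)\,dz.$$

*Proof.* First let $K$ be smooth, with $h$ and $Q$ as in Proposition 8. Let $r_1,\dots,r_{d-1}$ be the eigenvalues of $Q(u)$ on $u^\perp$. In the coordinates $z=\nabla h(u)+tu$ on $\mathbb R^d\setminus K$,
$$u_K(z)=u,\qquad A_K(z)=Q(u)(tI+Q(u))^{-1},\qquad dz=\prod_i(t+r_i)\,dt\,du.\tag{12}$$
Thus $m=0$, $R=Q(u)/t$ and $\kappa=t^{d-1}/\prod_i(t+r_i)$. By (2),
$$\int w_K\,Y_f(u_K,A_K)\,dz=\int_S\zeta_f(u,Q(u))\,du.\tag{13}$$
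So the assertion is Proposition 8.

For general $K$, take $K_n$ from Lemma 11. Upper semicontinuity gives
$$\overline\varphi_f(K)\ge\limsup_n\overline\varphi_f(K_n)\ge\liminf_n\int w_{K_n}Y_f(u_{K_n},A_{K_n})\,dz.$$
The integrands are uniformly bounded, are supported in a fixed ball, and eventually vanish on $K$. Fatou's lemma and Lemma 10 finish the proof. ∎

## 5. Necessity in Theorem 1

The next lemma needs information about the frames for only one operator.

**Lemma 13.** *Let $1\le k\le n$, let $g\in C(G(n,k))$, and put $\tilde g(\xi)=|\xi|^2g([\xi])$, with $\tilde g(0)=0$. Let $R$ be positive definite on $\mathbb R^n$. If $\sum_{|\alpha|=k}\tilde g(a_\alpha)$ has the same value for all frames $a$ for $R$, then $g$ is quadratic.*

*Proof.* For an $n\times k$ matrix $X$ with columns $x_1,\dots,x_k$, put $\Theta(X)=\tilde g(x_1\wedge\dots\wedge x_k)$. The function $\Theta$ is continuous, and
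$$\Theta(X\gamma)=(\det\gamma)^2\,\Theta(X)\qquad(\gamma\in GL_k(\mathbb R)).\tag{14}$$
For finitely supported signed measures on $\mathbb R^n$, define
$$\pi(\mu)=\int x\otimes x\,d\mu(x),\qquad\Theta[\mu_1,\dots,\mu_k]=\int\Theta\,d(\mu_1\times\dots\times\mu_k).$$
The second expression is symmetric and multilinear. If $\mu=\sum t_l\delta_{x_l}\ge0$ and $a_l=\sqrt{t_l}\,x_l$, then $\Theta[\mu,\dots,\mu]=k!\sum_{|\alpha|=k}\tilde g(a_\alpha)$. By hypothesis, this is constant on $\{\mu\ge0:\pi(\mu)=R\}$.

Let $\nu\in\ker\pi$. For small $\varepsilon>0$, the operator $R-\varepsilon\pi(|\nu|)$ is positive definite, so it equals $\pi(\sigma)$ for some $\sigma\ge0$. For $|s|\le\varepsilon$, the measure $\mu_s=\sigma+\varepsilon|\nu|+s\nu$ is nonnegative and $\pi(\mu_s)=R$. The polynomial $s\mapsto\Theta[\mu_s,\dots,\mu_s]$ is therefore constant. Its coefficient of $s^k$ is $\Theta[\nu,\dots,\nu]$, which must vanish. By polarization,
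$$\Theta[\nu_1,\dots,\nu_k]=0\qquad\text{for all }\nu_1,\dots,\nu_k\in\ker\pi.$$

Third differences annihilate $x\mapsto x\otimes x$. So, for arbitrary $v,x_1,\dots,x_k\in\mathbb R^n$, we may take
$$\nu_i=\delta_{x_i+3v}-3\delta_{x_i+2v}+3\delta_{x_i+v}-\delta_{x_i}.$$
With the notation $\Delta_U\Theta(X)=\Theta(X+U)-\Theta(X)$, this gives
$$\Delta^3_{vc_1^{\mathsf T}}\cdots\Delta^3_{vc_k^{\mathsf T}}\,\Theta\equiv0\tag{15}$$
when $c_1,\dots,c_k$ is the standard basis of $\mathbb R^k$. By (14), applied to the matrix with rows $c_i^{\mathsf T}$, equation (15) holds for every basis. By continuity, it holds for all $c_1,\dots,c_k\in\mathbb R^k$.

Take all the $c_i$ equal to one standard basis vector, and let $v$ run through the multiples of a standard basis vector of $\mathbb R^n$. Then (15) says that the $3k$-th differences of $\Theta$ in any single matrix entry vanish, for every step size. A continuous function of one variable with this property is a polynomial of degree less than $3k$, as one sees by mollifying and letting the step tend to zero. Lagrange interpolation in one entry after another shows that $\Theta$ is a polynomial.

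By (14), $\Theta$ is invariant under right multiplication by $SL_k(\mathbb R)$ and homogeneous of degree $2k$. The first fundamental theorem of invariant theory [We, Chapter II] states that the $SL_k$-invariant polynomials on $n\times k$ matrices are generated by the $k\times k$ minors. So $\Theta$ is a quadratic form in these minors, which are the coordinates of $x_1\wedge\dots\wedge x_k$. ∎

*Proof of necessity in Theorem 1.* Suppose that $\varphi_f$ has a limit at $K$. By Proposition 12,
$$0=\overline\varphi_f(K)+\overline\varphi_{-f}(K)\ge\int w_K\,(Y_f+Y_{-f})(u_K,A_K)\,dz.$$
The function $Y_f+Y_{-f}$ is $\kappa$ times the difference between the supremum and the infimum of the sums in (11). In particular it is nonnegative. Use countably many weights $w$ whose positivity sets cover $(0,\infty)$. It follows that, for almost every $z\notin K$, the sum in (11) at $(u,A)=(u_K(z),A_K(z))$ does not depend on the frame.

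Fix such a $z$, and put $W=\operatorname{im}R=\operatorname{im}A\cap V^\perp$ and $k=j-m$. Unless $1\le k\le\dim W$, the set $\Sigma_K(z)$ has at most one element and there is nothing to prove. Otherwise
$$\Sigma_K(z)=\{V\oplus E':E'\in G(W,k)\}.$$
By Lemma 13, applied in $W$, the function $E'\mapsto f(u,V\oplus E')$ is quadratic on $G(W,k)$. The map $\eta\mapsto\xi_V\wedge\eta$ is a linear isometric embedding of $\Lambda^kW$ into $\Lambda^j\mathbb R^d$. Hence $f(u,\cdot)$ is quadratic on $\Sigma_K(z)$. ∎

## 6. Proofs of Theorem 2 and the corollaries

*Proof of Theorem 2.* Continuity on $\mathcal P$ was proved in Section 2, and 1 ⇒ 2 is trivial.

2 ⇒ 3. For a smooth body, (12) gives $\Sigma_K(z)=G(u^\perp,j)$. By Theorem 1, $f(u,\cdot)$ belongs to the space $\mathcal Q_u$ of quadratic functions on $G(u^\perp,j)$ for almost every $u$. Given any $u$, choose rotations $\vartheta_n\to I$ such that this holds at $\vartheta_nu$. The functions $E\mapsto f(\vartheta_nu,\vartheta_nE)$ belong to $\mathcal Q_u$ and converge uniformly to $f(u,\cdot)$. Since $\mathcal Q_u$ is finite-dimensional, it contains the limit.

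3 ⇒ 1. By Theorem 1, $\overline\varphi_f=-\overline\varphi_{-f}$ on $\mathcal K$. This function is both upper and lower semicontinuous, and it extends $\varphi_f$.

4 ⇒ 3. The transform $T$ acts on the fibre over $u$ by
$$(T_ug)(E)=\langle B_g\xi_E,\xi_E\rangle,\qquad B_g=\int g(E')\,\xi_{E'}\otimes\xi_{E'}\,dE'.$$
So $T_u$ takes values in $\mathcal Q_u$.

3 ⇒ 4. Suppose $g(E)=\langle B\xi_E,\xi_E\rangle$ and $T_ug=0$. Then $|B_g|^2=\int g\,T_ug\,dE=0$, and so $\int g^2dE=\operatorname{tr}(BB_g)=0$. Thus $T_u$ is invertible on $\mathcal Q_u$.

The operators $T_u|_{\mathcal Q_u}$ are conjugate under rotations. By the Cayley–Hamilton theorem, there is a single polynomial $\psi$ with $T_u\psi(T_u)=\mathrm{id}$ on $\mathcal Q_u$ for all $u$. Since $T$ preserves continuity, $g=\psi(T)f$ is continuous, and $Tg=f$. ∎

*Proof of Corollary 3.* By Theorem 2, it suffices to show that $f(e_d,\cdot)$ is not quadratic. Consider the planes
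$$E_\theta=\operatorname{span}(\cos\theta\,e_1+\sin\theta\,e_2,\ e_3,\dots,e_{j+1})\subset e_d^\perp.$$
On these planes, a quadratic function is a linear combination of $1$, $\cos2\theta$ and $\sin2\theta$. The function $f(e_d,E_\theta)=\cos^4\theta$ is not of this form. ∎

*Proof of Corollary 4.* We first show that $\Gamma$ is not transitive on some $G(d,j)$ with $1\le j\le d-1$. Suppose that it is transitive on all of them. Its Lie algebra $\mathfrak g$ is then a nonzero proper subspace of $\mathfrak{so}(d)=\Lambda^2\mathbb R^d$.

By transitivity on $G(d,2)$, there is a constant $c$ with $|\Pi_{\mathfrak g}\xi|^2=c|\xi|^2$ for all simple bivectors $\xi$. Consider the $\Gamma$-invariant form
$$\Omega(x_1,x_2,x_3,x_4)=\langle(\Pi_{\mathfrak g}-cI)(x_1\wedge x_2),\,x_3\wedge x_4\rangle .$$
It is nonzero, because $\Pi_{\mathfrak g}$ is not a multiple of the identity. Polarizing $\Omega(x,y,x,y)=0$ in $y$ gives $\Omega(x,y,x,y')=0$. Hence $\Omega$ is alternating, and $d\ge4$.

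If $d=4$, then $\Pi_{\mathfrak g}-cI$ is a nonzero multiple of the Hodge star. So $\dim\mathfrak g=3<\dim G(4,2)$, contradicting transitivity. If $d\ge5$, the functional $\Omega(e_1,e_2,e_3,\cdot)$ vanishes on some unit vector orthogonal to $e_1,e_2,e_3$. So $\Omega$ vanishes on one $4$-plane, and by transitivity on all of them. This is again a contradiction.

Choose $j$ such that $\Gamma$ is not transitive on $G(d,j)$. Let $\gamma(E)$ be the distance from $E$ to a fixed orbit, in an $O(d)$-invariant metric. This is a nonconstant continuous invariant function on a connected space, so its powers are linearly independent.

Put $f_k(u,E)=\gamma(E)^k$. The valuations $\varphi_{f_k}$ are $\Gamma$-invariant, locally bounded and, by Theorem 2, continuous on $\mathcal P$. On a unit cube in $E$ they take the values $\omega_{d-j}\gamma(E)^k$. So they are linearly independent. ∎

*Proof of Corollary 5.* The weak limit exists exactly when every $\varphi_f$ has a limit at $K$. So the condition is sufficient, by Theorem 1.

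Conversely, apply Theorem 1 to a countable dense subset of $C(G(d,j))$, viewed as functions independent of $u$. For almost every $z\notin K$, all these functions are quadratic on the compact set $\Sigma_K(z)$. Then $C(\Sigma_K(z))$ is finite-dimensional, so $\Sigma_K(z)$ is finite. Being empty or a Grassmannian, it has at most one element. ∎

## 7. Exact upper and lower limits in degree one

**Theorem 14.** *Let $j=1$. For all $f\in C(\mathrm{Fl}_1)$ and $K\in\mathcal K$,*
$$\overline\varphi_f(K)=\int w_K\,\zeta_f\bigl(u_K,M(A_K)\bigr)\,dz.$$
*For smooth $K$, this equals $\int_S\zeta_f(u,D^2h_K(u))\,du$. The lower limit of $\varphi_f$ at $K$ is $-\overline\varphi_{-f}(K)$.*

*Proof.* In the notation of Section 4, $M(A)$ equals $\kappa R$ if $m=0$, equals $\kappa\,\xi_V\otimes\xi_V$ if $m=1$, and vanishes if $m\ge2$. In each case $Y_f(u,A)=\zeta_f(u,M(A))$. So Proposition 12 gives the inequality "$\ge$".

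For the converse, choose polytopes $P_n\to K$ with $\varphi_f(P_n)\to\overline\varphi_f(K)$, and apply Proposition 7. Fix $z$. By Carathéodory's theorem, there is a finitely supported measure $\sum t_l\delta_{E_l}\ge0$ on $G(u_K(z)^\perp,1)$ that gives $\xi_E\otimes\xi_E$ and $f(u_K(z),E)$ the same integrals as $\mu_z$ does. By (5), the vectors $\sqrt{t_l}\,\xi_{E_l}$ form a frame for $M(A_K(z))$. The inner integral in (6) is therefore at most $\zeta_f(u_K(z),M(A_K(z)))$ for almost every $z$. This gives "$\le$".

The formula for smooth $K$ follows from (13). ∎

**Example.** In $\mathbb R^3$, the valuation of Corollary 3 is
$$\varphi(P)=\sum_{\text{edges }F}\operatorname{length}(F)\cdot\mathcal H^1(n(P,F))\cdot\cos^4\angle(F,e_1).$$
For the unit ball, $D^2h(u)=\Pi_{u^\perp}$. Put $e=\Pi_{u^\perp}e_1$. A frame of nonzero vectors for $\Pi_{u^\perp}$ satisfies $\sum|a_l|^2=2$ and $\sum\langle a_l,e\rangle^2=|e|^2$. By the Cauchy–Schwarz inequality,
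$$\tfrac12|e|^4\le\sum_l\frac{\langle a_l,e\rangle^4}{|a_l|^2}\le|e|^4 .$$
Both bounds are attained by orthonormal bases of $u^\perp$. Since $\int_S(1-u_1^2)^2du=32\pi/15$, we obtain
$$\liminf_{P\to B^3}\varphi(P)=\frac{16\pi}{15},\qquad\limsup_{P\to B^3}\varphi(P)=\frac{32\pi}{15},$$
although $\varphi$ is continuous at every polytope.
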